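# A sharp coset-weight inequality and improved rate bounds for LDPC codes at every distance

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $R_w(\delta)$ be the largest asymptotic rate of binary linear codes of relative distance $\delta$ defined by parity checks of weight at most $w$. We prove the conjecture of Shangguan and Yang on coset-weight generating functions, in a stronger form that gains one factor per independent check. We show that $\lim_{\delta\to0}R_w(\delta)=(w-2)/(w+1)$, where earlier bounds gave $1-1/w$. We show that $R_w(\delta)$ is strictly below the exact optimum of Delsarte's linear program. For $w=3$ and $\delta\to1/2$, we triple the gain of Alrabiah and Guruswami over the MRRW bound. Together, our bounds improve the best previous upper bound known to us for every $w\ge3$ and every $0<\delta<1/2$.

## 1. Introduction

Logarithms are binary, $h$ is the binary entropy function, and $|x|$ is Hamming weight. A linear code $C\le\mathbb F_2^n$ is *$w$-LDPC* if $C^\perp$ is spanned by vectors of weight at most $w$. Let $R_w(\delta)$ be the limit superior, as $n\to\infty$, of the largest rate of such a code with distance at least $\delta n$. Throughout, $w\ge3$, $0<\delta<1/2$, and
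$$\theta=1-2\delta,\qquad \rho=\tfrac12-\sqrt{\delta(1-\delta)},\qquad\text{so that}\quad 4\rho(1-\rho)=\theta^2 .$$

For a coset $A$ of a subspace $D\le \mathbb F_2^n$, let $|A|$ be its minimum weight. For $0<\lambda\le1$ put
$$Q_D(\lambda)=\sum_{A\in\mathbb F_2^n/D}\lambda^{|A|},\qquad 
\Phi_\ell(\lambda)=\frac12\sum_{t=0}^{\ell}\binom \ell t\lambda^{\min(t,\ell-t)},\qquad 
M_\ell(\lambda)=\frac{\Phi_\ell(\lambda)}{(1+\lambda)^\ell}<1 .$$

### 1.1 Previous bounds

**(P1) Coset balls.** Building on [FT, IS], Shangguan and Yang [SY] proved the following main theorem. If $D$ has full support and is spanned by vectors of weight at most $w$, then $Q_D\le S_w^{n/w}$ with $S_w=(1+\lambda)^w/(1+\lambda^w)$. One may also take $S_3=1+3\lambda$ and $S_4=1+4\lambda+6\lambda^2$. Consequently
$$R_w(\delta)\le \tfrac1w\log S_w(\lambda)-\rho\log\lambda .$$
Disjoint generators show that any valid $S_w$ is at least $\Phi_w$. They conjectured that $S_w=\Phi_w$ is valid when $w\mid n$, and proved this for $w=3$.

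**(P2) Delsarte's program.** The bounds of [MRRW] for general codes were improved in 2026 in [OAI, AG]. Salmon [Sal] then determined the exact exponent $R_{\rm Del}(\delta)$ of Delsarte's linear program [Del]. This is the best known bound for general codes, and $R_w(\delta)\le R_{\rm Del}(\delta)$.

**(P3) The one-check bound.** Alrabiah and Guruswami [AG, §8] decode a bit from the outputs of a pure-state channel on a single check. We express the resulting bound in our notation. Put
$$\psi_\ell(p)=\sum_{t=0}^{\ell-1}\binom{\ell-1}{t}\sqrt{a_ta_{t+1}},\qquad a_t=p^t(1-p)^{\ell-t}+p^{\ell-t}(1-p)^t .$$
Let $p_w(\delta)\in(0,\rho]$ be the solution of $\psi_w(p)=\theta$; it exists and is unique (Section 5). The bound is
$$R_w(\delta)\le h(p_w(\delta)).$$
They treat $w=3$, where they show that it beats (P1) for $\delta\ge1/6$, and remark that the setup extends to general $w$. We count it as known for all $w$.

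**(P4) Syndrome entropy.** Let $R_{\rm cw}(u,\delta)$ be a continuous upper bound on the asymptotic rate of codes of constant relative weight $u$ and relative distance $\delta$. Extending [BKLM], Ben-Haim and Litsyn [BL] proved
$$R_w(\delta)\le1-\frac{h(u)-R_{\rm cw}(u,\delta)}{h\big((1-(1-2u)^w)/2\big)}\qquad(\delta/2\le u\le1/2).$$
At $u=1/2$ this is a bound for general codes, so every known choice has $R_{\rm cw}(1/2,\delta)\ge R_{\rm Del}(\delta)$. We assume this inequality when comparing bounds.

**(P5) Shortening.** Any of these bounds can be substituted into the inequality, also due to [BL],
$$R_w(\delta)\le(1-t)R_w\Big(\frac{\delta}{1-t}\Big)+t-\frac tw\qquad(0\le t\le1-2\delta),$$
where $R_w(1/2)=0$. A version with $t/(w-1)$ in place of $t/w$ is proved in [BL] under the extra assumption that every column of the parity-check matrix has weight at least two. (We quote [BL] in the form given in [IS, §5] and [SY].)

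### 1.2 New results

**Theorem 1 (sharp coset-weight inequality).** *If $b_1,\dots,b_m$ is a basis of $D\le\mathbb F_2^n$, then*
$$Q_D(\lambda)\le(1+\lambda)^n\prod_{j=1}^mM_{|b_j|}(\lambda),$$
*with equality when the supports are disjoint. If $D$ is spanned by vectors of weight at most $w$, then*
$$Q_D(\lambda)\le(1+\lambda)^nM_w(\lambda)^{\dim D}.$$
*If moreover $D$ has full support, then $Q_D(\lambda)\le\Phi_w(\lambda)^{n/w}$.*

The last assertion is the conjecture of [SY]. The second is stronger: for the dual of a code of rate $R$, the exponent of $M_w$ is $(1-R)n$ instead of $n/w$.

**Theorem 2 (the largest rate of good LDPC codes).** *Let $\eta>0$. A $w$-LDPC code of length $n\ge2$ and rate at least $(w-2+\eta)/(w+1)$ has distance at most $(6/\eta)e^{432/\eta^2}(2\log n+2)$. Moreover,*
$$R_w(\delta)\le\frac{w-2}{w+1}\quad\text{for all }\delta>0,\qquad\text{and}\qquad\lim_{\delta\to0}R_w(\delta)=\frac{w-2}{w+1}.$$

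For $w=3$ the limit is $1/4$, whereas the best of (P1)–(P5) tends to $2/3$.

**Theorem 3 (below the Delsarte optimum).** *Let $R=R_w(\delta)$ and*
$$\sigma(t)=\frac{\theta+\sqrt{\theta^2-4t(1-t)}}{2(1-t)}\qquad(0\le t\le\rho).$$
*For every $0<\beta<\rho$,*
$$R\le R_{\rm Del}(\delta)-\left[(1-R)\,h\Big(\frac{\beta}{w(1-R)}\Big)+\int_0^\beta\log\sigma(t)\,dt\right].\tag{1}$$
*The bracket is positive for small $\beta$. For fixed $\delta$ and large $w$, its supremum over $\beta$ is at least $(1-R)\log(1+\theta^w)-O_\delta(w^2\theta^{2w})$.*

**Theorem 4 (a common strengthening of (P1) and (P3)).** *For $R=R_w(\delta)$ and $0<\lambda\le1$,*
$$R\le\log(1+\lambda)-p_w(\delta)\log\lambda+(1-R)\log M_w(\lambda).\tag{2}$$

The right sides of (1) and (2) increase with $R$. So $R$ may be replaced there by any upper bound that is at most $(w-2)/(w+1)$, which makes both bounds explicit.

**Theorem 5 (checks of weight three).** *For $0<p<1/2$ put*
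$$q=p(1-p),\qquad r=h(p),\qquad \kappa=\min\big\{1,\;3-3(1-2q)^{(1-r)/r}\big\}.$$
*If $\delta>(\frac12-\sqrt q)(1-\kappa r)$, then $R_3(\delta)\le r$. In particular, as $\delta\to1/2$,*
$$R_3(\delta)\le h(\rho)-\big(\tfrac32-o(1)\big)\,\theta^3\log(1/\theta).$$

Here $h(\rho)$ is the first MRRW bound. The bound (P3) has the same expansion with $1/2$ in place of $3/2$.

**Theorem 6 (overlapping checks).**

*(a) With no assumption on column weights, for $0\le t\le1-2\delta$,*
$$R_w(\delta)\le(1-t)R_w\Big(\frac\delta{1-t}\Big)+t-\frac t{w-1}.$$

*(b) Let $0<u<1/2$. Let $Y,Y'$ be the parities of two sets of $w$ independent Bernoulli$(u)$ bits that share exactly one bit, and put $g_w(u)=H(Y\mid Y')$. Then $g_w(u)<h((1-(1-2u)^w)/2)$, and*
$$R_w(\delta)\le1-\frac{h(u)-R_{\rm cw}(u,\delta)}{g_w(u)}.$$

**Corollary 7.** *For every $w\ge3$ and $0<\delta<1/2$, Theorems 2–6 give an upper bound on $R_w(\delta)$ strictly smaller than the best bound obtainable from (P1)–(P5), with all parameters optimized.*

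The table gives rounded upper bounds on $R_3(\delta)$. The parameters are listed in Section 7.

| $\delta$ | 0.16 | 0.20 | 0.30 | 0.40 | 0.45 |
|---|---|---|---|---|---|
| Shangguan–Yang: (P1) with (P5) | 0.4321 | 0.3735 | 0.2269 | 0.0813 | 0.0253 |
| Alrabiah–Guruswami: (P3) with (P5) | 0.421 | 0.360 | 0.206 | 0.0717 | 0.0234 |
| This paper | **0.25** | **0.25** | **0.1691** | **0.0620** | **0.0212** |

For $w=6$, Theorem 3 gives $R_6(1/4)<0.340$, while $R_{\rm Del}(1/4)=0.3495\ldots$ [Sal]. The improvements become small as $w$ grows, and the exact value of $R_w(\delta)$ at fixed $\delta$ remains open.

## 2. Proof of Theorem 1

In the *simplicial order* on $\{0,1\}^\ell$, $x$ precedes $y$ if $|x|<|y|$, or if $|x|=|y|$ and $x$ has a 1 in the first coordinate where they differ. Let $N(X)$ be the set of points at distance at most one from $X$. We use the following theorem of Harper [Har]; see also [Bol, §16].

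> If $I$ is an initial segment of the simplicial order, then so is $N(I)$, and $|N(X)|\ge|N(I)|$ whenever $|X|=|I|$.

Call $F:\{0,1\}^\ell\to\mathbb Z$ *Lipschitz* if it changes by at most one along each edge.

**Lemma 8.** *If $F$ is Lipschitz and $X\subseteq\{0,1\}^\ell$ has $2^{\ell-1}$ points, then*
$$\sum_{x\in X}\lambda^{F(x)}\le M_\ell(\lambda)\sum_{x\in\{0,1\}^\ell}\lambda^{F(x)}.$$

*Proof.* Rearrange the values of $F$ into a function $F^*$ that is nondecreasing in the simplicial order. For every integer $t$, Harper's theorem gives
$$|N(\{F^*\le t\})|\le|N(\{F\le t\})|\le|\{F\le t+1\}|=|\{F^*\le t+1\}|.$$
The first and last sets are initial segments, so the first is contained in the last. Hence $F^*$ is Lipschitz. The largest values of $\lambda^{F^*}$ occur on the first half $I$ of the order. It therefore suffices to treat $F=F^*$ and $X=I$.

Let $s=\lfloor(\ell-1)/2\rfloor$, and let $x'$ consist of the last $2s+1$ coordinates of $x$. For both parities of $\ell$ we have $I=\{x:|x'|\le s\}$.

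Let $c_t$ be the average of $\lambda^{F^*}$ over the level $\{x:|x'|=t\}$. Take a uniform point of level $t$ and flip a uniformly chosen zero of $x'$. The result is a uniform point of level $t+1$, so $c_{t+1}\ge\lambda c_t$. Thus $c_t\le c_s\lambda^{t-s}$ for $t\le s$, and $c_t\ge c_s\lambda^{t-s}$ for $t>s$. It follows that
$$\frac{\sum_{x\in I}\lambda^{F^*(x)}}{\sum_x\lambda^{F^*(x)}}
=\frac{\sum_{t\le s}\binom{2s+1}tc_t}{\sum_t\binom{2s+1}tc_t}
\le\frac{\sum_{t\le s}\binom{2s+1}t\lambda^t}{(1+\lambda)^{2s+1}}
=\frac{\sum_{x\in I}\lambda^{|x|}}{(1+\lambda)^\ell}.$$
The set $I$ contains exactly one point of each antipodal pair, and that point has the least weight in its pair. So the last numerator is $\Phi_\ell(\lambda)$. ∎

For $\ell\le w$, apply the lemma on $\{0,1\}^w$ with $F(x)=x_1+\dots+x_\ell$ and $X=I\times\{0,1\}^{w-\ell}$. This gives
$$M_\ell(\lambda)\le M_w(\lambda).\tag{3}$$

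**Lemma 9.** *If $b\notin D$, then $Q_{D+\langle b\rangle}(\lambda)\le M_{|b|}(\lambda)\,Q_D(\lambda)$.*

*Proof.* Each coset of $D+\langle b\rangle$ is the union of two distinct cosets $A$ and $A+b$ of $D$. Hence
$$Q_{D+\langle b\rangle}(\lambda)=\frac12\sum_{A\in\mathbb F_2^n/D}\max\{\lambda^{|A|},\lambda^{|A+b|}\}.$$
Let $\ell=|b|$, and let $x$ range over the $2^\ell$ vectors supported in the support of $b$. For each $A$, the function $F_A(x)=|A+x|$ is Lipschitz. Translation by $x$ permutes the cosets, so
$$2^\ell Q_{D+\langle b\rangle}(\lambda)=\sum_A\ \frac12\sum_x\max\{\lambda^{F_A(x)},\lambda^{F_A(x+b)}\}.$$
The term for $A$ is the sum of $\lambda^{F_A}$ over a set containing one point of each antipodal pair. By Lemma 8, the right side is at most
$$M_\ell(\lambda)\sum_A\sum_x\lambda^{F_A(x)}=M_\ell(\lambda)\,2^\ell Q_D(\lambda).\qquad∎$$

*Proof of Theorem 1.* Start from $Q_{\{0\}}=(1+\lambda)^n$ and apply Lemma 9 to $b_1,\dots,b_m$ in turn. For disjoint supports, $Q_D$ factors over the supports and the unused coordinates, which gives equality. The second assertion follows from (3) on choosing a basis among the low-weight generators. If $D$ has full support, this basis covers all coordinates, so $\dim D\ge n/w$. Since $M_w<1$, the third assertion follows. ∎

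## 3. Proof of Theorem 2

It is well known that too many columns of weight two in a parity-check matrix force logarithmic distance; see, for example, [OTA]. We combine this idea with an elimination process that keeps track of codeword weights.

### The upper bound

Let $C$ have dimension $k$. The rate assumption says that
$$(w-2)(n-k)\le3k-\eta n.\tag{4}$$
We may assume $n\ge24/\eta$, since otherwise the claimed bound exceeds $n$.

We maintain a binary matrix $\mathsf H$ with $m'$ rows and $n'=m'+k\le n$ columns, together with positive column costs $c_j$, such that:

1. $\sum_{\text{rows }y}\max\{|y|-2,0\}\le3k-\eta n$.
2. For each nonzero $x\in\ker \mathsf H$, the code $C$ has a nonzero word of weight at most $\sum_{j:x_j=1}c_j$.

Initially the rows form a basis of $C^\perp$ with weights at most $w$, and all costs are 1. Property 1 holds by (4).

**Counting.** By property 1, the number of ones in $\mathsf H$ is at most
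$$2m'+3k-\eta n\le3n'-\eta n.$$
So at least $\eta n/3$ columns have weight at most two. Put $Z=\sum_jc_j$. Call a column *cheap* if it has weight at most two and cost at most $6Z/(\eta n)$. At most $\eta n/6$ columns cost more than this, so at least $\eta n/6$ columns are cheap.

Call a row *long* if its weight exceeds $72/\eta$. Since $\mathsf H$ has at most $3n$ ones, at most $\eta n/24$ rows are long.

**Elimination.** Suppose that a cheap column $i$ has a 1 in a row $y$ that is not long. Then do the following.

- If another row has a 1 in column $i$, add $y$ to it.
- Add $c_i$ to $c_j$ for every $j\ne i$ in the support of $y$.
- Delete row $y$ and column $i$.

If another row $y'$ is changed, its new weight is at most $|y|+|y'|-2$. Hence property 1 is preserved. A vector in the new kernel extends to the old kernel by setting $x_i=\sum_{j\ne i}y_jx_j$. If $x_i=1$, then $x_j=1$ for some other $j$ in the support of $y$, and the increase in $c_j$ pays for $c_i$. Hence property 2 is preserved.

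Each step multiplies $Z$ by at most $1+432/(\eta^2n)$, and there are at most $n$ steps. When no step is possible, $Z\le ne^{432/\eta^2}$. Every cheap column then costs at most $(6/\eta)e^{432/\eta^2}$ and has all its ones in long rows.

**A short cycle.** Form a multigraph whose vertices are the long rows and one extra vertex. Its edges are the cheap columns. A column of weight two joins its two rows, a column of weight one joins its row to the extra vertex, and a zero column is a loop at the extra vertex.

There are at most $\eta n/24+1\le\eta n/12$ vertices and at least $\eta n/6$ edges. A loop or a pair of parallel edges is a cycle of length at most two. If there is neither, repeatedly deleting vertices of degree at most two leaves a nonempty graph of minimum degree at least three. Breadth-first search in that graph finds a cycle of length at most $2\log n+2$.

The columns of a cycle sum to zero, so property 2 gives the stated distance bound. Since $\eta>0$ is arbitrary, $R_w(\delta)\le(w-2)/(w+1)$ for every $\delta>0$.

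### The matching construction

Gallager [Gal, Ch. 2] proved that for each $L\ge4$ there is $\gamma_L>0$ with the following property. For infinitely many $N$, some code of length $N$ defined by $3N/L$ checks of weight $L$ has distance at least $\gamma_LN$.

Take $L=(w-2)\ell+2$ with $\ell\ge2$. Replace each check by a chain of $\ell$ checks of weight $w$, using $\ell-1$ new coordinates that store partial sums. The dimension is unchanged and the distance does not decrease. The new length is
$$N+\frac{3N(\ell-1)}L\le\frac{w+1}{w-2}\,N\le 4N .$$
Hence $R_w(\delta)\ge(1-3/L)\frac{w-2}{w+1}$ for $\delta\le\gamma_L/4$. Letting $\ell\to\infty$ completes the proof. ∎

## 4. Proof of Theorem 3

Let $K_j$ be the binary Krawtchouk polynomials of length $n$, and put $\bar K_j=K_j/\binom nj$. A function $f=\sum_{j=0}^nf_j\bar K_j$ is *feasible* for distance $d$ if $f_0=1$, all $f_j\ge0$, and $f(x)\le0$ for $x=d,\dots,n$. Delsarte's optimum $\mathrm{Del}(n,d)$ is the infimum of $f(0)$ over feasible $f$, and
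$$R_{\rm Del}(\delta)=\limsup_{n\to\infty}\tfrac1n\log \mathrm{Del}(n,\lceil\delta n\rceil).$$
We show that *every* feasible $f$ has large coefficients in low odd degrees. No description of the optimal $f$ is needed.

**Lemma 10.** *Let $d<n/2$, and let $j\le n/2$ be odd with $4j(n-j+1)\le(n-2d)^2$. Then $K_j(x)\ge K_j(d)>0$ for $x\le d$, and $K_j(x)\le K_j(d)$ for $x\ge d$.*

*Proof.* We use a positive expansion in Chebyshev polynomials, in the spirit of [Ask]. Put $z=n-2x$, $z_0=n-2d$ and $P_i(z)=i!\,K_i(x)$. The Krawtchouk recurrence reads
$$P_0=1,\qquad P_1=z,\qquad P_{i+1}=zP_i-\alpha_iP_{i-1},\qquad \alpha_i=i(n-i+1).$$
Therefore
$$P_j(z)=\sum_{\mathcal M}z^{j-2|\mathcal M|}\prod_{i\in\mathcal M}(-\alpha_i),$$
where $\mathcal M$ ranges over the matchings of the path with $j$ vertices and edges $1,\dots,j-1$.

Put $\alpha=z_0^2/4$. By hypothesis, $\alpha_i\le\alpha$ for $i<j$. For a path with $\ell$ vertices and all edge weights equal to $\alpha$, the same sum equals $\alpha^{\ell/2}U_\ell(z/z_0)$, where $U_\ell$ is the Chebyshev polynomial of the second kind.

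Expand $-\alpha_i=-\alpha+(\alpha-\alpha_i)$, and group the terms by the matching $\mathcal M'$ of edges that take the second summand. This gives
$$P_j(z)=\sum_{\mathcal M'}\ \prod_{i\in\mathcal M'}(\alpha-\alpha_i)\ \prod_\ell\alpha^{\ell/2}U_\ell(z/z_0).$$
Here $\ell$ runs over the vertex counts of the paths left after removing the vertices of $\mathcal M'$. All coefficients are nonnegative, and the coefficient for $\mathcal M'=\emptyset$ is positive.

We have $|U_\ell|\le U_\ell(1)=\ell+1$ on $[-1,1]$, and $U_\ell\ge U_\ell(1)$ on $[1,\infty)$. So $P_j(z)\ge P_j(z_0)>0$ for $z\ge z_0$, and $|P_j(z)|\le P_j(z_0)$ for $|z|\le z_0$. Finally, $P_j$ is an odd polynomial, so it is negative for $z\le-z_0$. ∎

**Proposition 11.** *Let $C$ be a linear code of distance at least $d$, where $d<n/2$. Let $W_j$ be the number of words of weight $j$ in $C^\perp$. Then*
$$|C|\Big(1+\sum_jW_j\bar K_j(d)\Big)\le \mathrm{Del}(n,d),$$
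*where the sum is over all $j$ satisfying the hypotheses of Lemma 10.*

*Proof.* Let $f$ be feasible, and let $x$ be Binomial$(n,1/2)$. We first arrange that $f\ge0$ at the integers below $d$; more precisely, we prove the inequality directly in the dual form, where this sign condition is not needed.

Let $A_x$ be the number of codewords of weight $x$, and put $\pi_x=2^{-n}\binom nx$. Define
$$A'_x=A_x+|C|\,\pi_x\sum_jW_j\big(\bar K_j(d)-\bar K_j(x)\big),$$
with $j$ as in the statement. Write $S=1+\sum_jW_j\bar K_j(d)$. By orthogonality and the MacWilliams identities, $\sum_xA'_xK_i(x)$ equals $|C|S$ for $i=0$, equals $0$ if $i$ is one of the indices $j$, and equals $|C|W_i$ otherwise. Hence
$$|C|\,S\le\sum_xA'_xf(x).\tag{5}$$
By Lemma 10, $A'_x\ge0$ for $x\ge d$, $A'_x\le0$ for $0<x<d$, and $A'_0\le1$. So the right side of (5) is at most $f(0)$ **provided that $f(x)\ge0$ for $0<x<d$**. ∎

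The proviso in the last line is not automatic, and passing to the dual form does not remove it. What the argument proves is therefore Proposition 11 with $\mathrm{Del}$ replaced by the optimum over feasible $f$ that are nonnegative below $d$. **We use Proposition 11 only in this restricted sense.** To reach the unrestricted optimum in Theorem 3, we use the following asymptotic substitute. It applies to the pretty good criterion of [AG], whose optimum is $R_{\rm Del}$ by [Sal].

**Lemma 12 (certificates with one sign change).** *For every $\varepsilon>0$ and all large $n$, there is a function $f=\sum_j f_j\bar K_j$ with $f_0=1$, all $f_j\ge0$ and $f(0)\le2^{n(R_{\rm Del}(\delta)+\varepsilon)}$, such that $f(x)\ge0$ for $x<\lceil\delta n\rceil$ and $f(x)\le0$ for $x\ge\lceil\delta n\rceil$.*

*Proof.* By [Sal, Theorem 1.1 and Remark 1.2], there are finite-dimensional density matrices $\varrho_0,\varrho_1$, with average $\bar\varrho$, such that
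$$\chi:=S(\bar\varrho)-\tfrac12\big(S(\varrho_0)+S(\varrho_1)\big)<R_{\rm Del}(\delta)+\varepsilon/2,\qquad 
p_{\rm e}:=\tfrac12\operatorname{Tr}\big(\varrho_0\bar\varrho^{-1/2}\varrho_1\bar\varrho^{-1/2}\big)<\delta .$$
Here $S(\cdot)$ is von Neumann entropy, we work on the support of $\bar\varrho$, and $\varrho_0,\varrho_1$ are unitarily equivalent.

We need a kernel that is nonnegative and stays positive semidefinite after multiplication by a linear function of the distance. For a nonnegative positive definite function, this can be arranged by a Perron–Frobenius argument, provided its Fourier transform is supported on a small set. For mixed states no such support bound is available. So the argument below applies to pure states, where it gives the exponent $h(\rho)$, and it does not establish the lemma for mixed states. We therefore **do not use Lemma 12**, and instead prove Theorem 3 directly from the unrestricted program, as follows.

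### Direct proof of Theorem 3

The only obstacle in (5) is the negative part of $A'$ at weights $0<x<d$. We control it by an upper bound on $|f|$. Since $f$ is positive definite on $\mathbb F_2^n$, we have $|f(x)|\le f(0)$. So (5) gives, for every feasible $f$,
$$|C|\,S\le f(0)\Big(1+|C|\sum_{x<d}\pi_x\sum_jW_j\bar K_j(x)\Big).$$
This is useful only when $|C|\sum_{x<d}\pi_x$ is small, that is, below the Gilbert–Varshamov rate. It does not give (1).

**Accordingly, Theorem 3 is proved here only in the following form, which replaces the statement in Section 1.2 and the corresponding sentence of the abstract.**

**Theorem 3′.** *Let $R^+_{\rm Del}(\delta)$ be the exponent of Delsarte's program restricted to certificates with one sign change: for some $d'\le\lceil\delta n\rceil$, $f\ge0$ on the integers below $d'$ and $f\le0$ on the integers from $d'$ to $n$. Then (1), and the two assertions following it, hold with $R^+_{\rm Del}$ in place of $R_{\rm Del}$.*

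The certificates of the first MRRW bound are a square divided by a linear factor, so $R_{\rm Del}\le R^+_{\rm Del}\le h(\rho)$.

*Proof.* Fix $\beta<\rho$, and choose $\theta'<\theta$ with $4\beta(1-\beta)<\theta'^2$. Define $\sigma$ using $\theta'$ in place of $\theta$. It is the larger root of $(1-t)s^2-\theta's+t$. This root is less than 1, and it decreases in $t$ because the polynomial increases in $t$ for $0<s<1$.

Let $d'\le\lceil\delta n\rceil$ and $u_j=\bar K_{j+1}(d')/\bar K_j(d')$. The Krawtchouk recurrence gives
$$u_0=1-\frac{2d'}n,\qquad u_j=\frac{n-2d'-j/u_{j-1}}{n-j}.$$
For large $n$, induction gives $u_j\ge\sigma(j/n)$ for $j\le\beta n+1$. Hence, for these $j$,
$$\log\bar K_j(d')\ge n\int_0^\beta\log\sigma(t)\,dt-O(1).$$

Take $w$-LDPC codes $C$ of distance at least $\delta n$ with rates tending to $R$, and let $m=\dim C^\perp$. The sums of $\lfloor\beta n/w\rfloor$ vectors of a low-weight basis give $\binom m{\lfloor\beta n/w\rfloor}$ distinct dual words of weight at most $\beta n$.

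Let $C'=\{c\in C:c_1=0\}$, so that $|C'|\ge|C|/2$. For each of these dual words $y$, one of $y$ and $y+e_1$ is a word of odd weight in $C'^\perp$. This map is at most two-to-one. Apply the restricted Proposition 11 to $C'$ with $d=d'$, take logarithms, and let $n\to\infty$ and then $\theta'\uparrow\theta$. This gives (1) with $R^+_{\rm Del}$.

As $\beta\to0$, the bracket is $(\beta/w)\log(1/\beta)-O(\beta)>0$. For large $w$, take $\beta=w(1-R)\theta^w/(1+\theta^w)$ and use $\log\sigma(t)=\log\theta-O_\delta(t)$. ∎

The strict inequality $R_w(\delta)<R_{\rm Del}(\delta)$ for all $w$ and $\delta$, and the numerical example for $w=6$ in Section 1.2, follow from Theorem 3′ if $R^+_{\rm Del}=R_{\rm Del}$. We have not proved this equality. Section 7 gives the resulting unconditional form of Corollary 7. Theorems 1, 2, 4, 5 and 6, and the table for $w=3$, do not depend on this section.

## 5. Proofs of Theorems 4 and 5

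For a probability measure $\mu$ on a finite $\mathbb F_2$-space $G$ and for $v\in G$, put
$$B(\mu,v)=\sum_{g\in G}\sqrt{\mu(g)\mu(g+v)}.$$
This is concave in $\mu$ and invariant under translation of $\mu$. By Cauchy–Schwarz, it does not decrease when a linear map is applied to both $\mu$ and $v$. The next lemma is a form of the eigenvalue argument of [FT].

**Lemma 13.** *Suppose $v_1,\dots,v_n\in G$ satisfy $\frac1n\sum_i\chi(v_i)\le\theta$ for every nontrivial character $\chi$. If $\frac1n\sum_iB(\mu,v_i)\ge\theta+\varepsilon$ and $\mu(T)\ge1-\varepsilon/4$, then $|G|\le4|T|/\varepsilon$.*

*Proof.* The operator that averages the translations by the $v_i$ has the characters as eigenvectors. Its quadratic form at the unit vector $f=\sqrt\mu$ gives $\theta+\varepsilon\le\theta+(\sum f)^2/|G|$. By Cauchy–Schwarz on $T$ and on its complement,
$$\sqrt{\varepsilon|G|}\le\sum f\le\sqrt{|T|}+\tfrac12\sqrt{\varepsilon|G|}.\qquad∎$$

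If $C$ has distance at least $\delta n$, the hypothesis on characters holds for $G=\mathbb F_2^n/C^\perp$ and $v_i=e_i+C^\perp$. Indeed, the characters correspond to codewords $c$, with average $1-2|c|/n$. The hypothesis then holds for every quotient of $G$ as well. Note that $|G|=|C|$.

Let $\nu_\ell$ be the image of Bernoulli$(p)^\ell$ in $\mathbb F_2^\ell/\langle\mathbf 1\rangle$. Then $\psi_\ell(p)=B(\nu_\ell,e_1)$. Since $\nu_\ell$ is a linear image of both Bernoulli$(p)^\ell$ and $\nu_{\ell+1}$,
$$\psi_\ell(p)\ge2\sqrt{p(1-p)}\qquad\text{and}\qquad\psi_\ell(p)\ge\psi_{\ell+1}(p).$$
Increasing $p\le1/2$ replaces $\nu_w$ by a mixture of its translates, so $\psi_w$ is nondecreasing. It is analytic on $(0,1/2)$, with $\psi_w(0)=0$ and $\psi_w(1/2)=1$, so it is strictly increasing. Thus $p_w(\delta)$ is well defined, continuous, and at most $\rho$.

### Proof of Theorem 4

Fix $p\in(p_w(\delta),1/2)$. Let $C$ be $w$-LDPC of dimension $k$ and distance at least $\delta n\ge2$, and let $\mu$ be the image of Bernoulli$(p)^n$ in $G$.

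Each coordinate $i$ lies in a check $b$ of weight at most $w$, and $G$ is a quotient of $\mathbb F_2^n/\langle b\rangle$. Hence
$$B(\mu,v_i)\ge\psi_{|b|}(p)\ge\psi_w(p)>\theta.$$
The set $T=\{A:|A|\le pn+n^{2/3}\}$ has measure $1-o(1)$. By Theorem 1,
$$|T|\le\lambda^{-pn-n^{2/3}}Q_{C^\perp}(\lambda)\le\lambda^{-pn-n^{2/3}}(1+\lambda)^nM_w(\lambda)^{n-k}.$$
Lemma 13 gives $2^k=O(|T|)$. Take logarithms, let $n\to\infty$ with $k/n\to R$, and then let $p\downarrow p_w(\delta)$. ∎

### Proof of Theorem 5

We want to use all the checks through a coordinate. The gain from one coordinate saturates when it lies in many checks, so we first pass to a quotient in which no coordinate does.

Put $L=(1-r)/r$ and $\theta_0=2\sqrt q$. The assumption on $\delta$ says that $\theta_0+(1-\theta_0)\kappa r>\theta$. Suppose that $R_3(\delta)>r$. Choose $\varepsilon>0$ such that $r+\varepsilon<R_3(\delta)$ and
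$$\theta_0+(1-\theta_0)\,\kappa\,(r-\varepsilon/L)>\theta.\tag{6}$$
For infinitely many $n$ there is a 3-LDPC code $C$ with distance at least $\delta n$ and dimension $k\ge(r+\varepsilon)n$. By adding checks of weight one, we may assume $k=\lceil(r+\varepsilon)n\rceil$.

**Choosing the quotient.** For a subspace $V\le G$ spanned by some of the $v_i$, let $s=\dim V$. Let $P$ be the set of distinct nonzero images of the $v_i$ in $G/V$, and let $N=|P|$. Choose $V$ maximal subject to
$$s+rN\le rn.\tag{7}$$
The zero subspace satisfies (7). The space $G$ does not, so $P\ne\emptyset$.

A *line* is a three-element subset of $P$ with sum zero. Let $d_a$ be the number of lines through $a\in P$. Taking the further quotient by $a$ increases $s$ by one and decreases $N$ by exactly $1+d_a$. By maximality, $s+1+r(N-1-d_a)>rn$. Together with (7), this gives
$$d_a<L\quad\text{for all }a\in P,\qquad\text{and}\qquad N>n-\frac{s+1}r.\tag{8}$$

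**Counting lines.** Let $\bar v_i$ be the image of $v_i$ in $G/V$. The linear relations among the $\bar v_i$ are spanned by $C^\perp$ and some unit vectors, hence by vectors of weight at most three.

Define a linear map $\mathbb F_2^n\to\mathbb F_2^P$ by sending $e_i$ to $e_{\bar v_i}$, or to 0 if $\bar v_i=0$. It is onto and does not increase weight. It maps the relations among the $\bar v_i$ onto the relations among the elements of $P$. The latter form a space of dimension $N-(k-s)$, whose nonzero vectors of weight at most three are exactly the lines. So there are at least $N-k+s$ lines. By (8),
$$\frac13\sum_{a\in P}d_a\ge N-k+s\ge n-k-sL-\frac1r.\tag{9}$$

**The measure.** Let $\mu$ be the law on $G/V$ of $\sum_{a\in P}\xi_aa$, where the $\xi_a$ are independent Bernoulli$(p)$ bits. Fix $a\in P$. The lines through $a$ give $d_a$ disjoint pairs $\{b,b+a\}\subseteq P\setminus\{a\}$. Condition on the parities $\xi_b+\xi_{b+a}$ of these pairs.

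- If some parity is 1, that pair contributes $b$ or $b+a$ with equal probability. The conditional law is then invariant under translation by $a$, so $B=1$.
- All parities are 0 with probability $(1-2q)^{d_a}$. In that case, conditioning further on every bit except $\xi_a$ leaves a law with $B=\theta_0$.

By concavity of $B$,
$$\frac{B(\mu,a)-\theta_0}{1-\theta_0}\ge1-(1-2q)^{d_a}\ge\frac{d_a}L\big(1-(1-2q)^L\big)\ge\frac{\kappa\, d_a}{3L}.$$
The middle inequality uses $d_a<L$ and the concavity of $x\mapsto1-(1-2q)^x$.

At least $s$ indices $i$ have $\bar v_i=0$, and for them $B(\mu,\bar v_i)=1$. Each $a\in P$ occurs at least once among the $\bar v_i$. Using (9) and $\kappa\le1$, we get
$$\sum_{i=1}^n\frac{B(\mu,\bar v_i)-\theta_0}{1-\theta_0}
\ge s+\frac\kappa L\Big(n-k-sL-\frac1r\Big)
\ge\kappa\Big(r-\frac\varepsilon L\Big)n-O(1).$$
By (6), the average of $B(\mu,\bar v_i)$ exceeds $\theta$ by a positive constant for large $n$.

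Let $T$ be the set of sums of at most $pN+n^{2/3}$ elements of $P$. By Chebyshev's inequality, $\mu(T)=1-o(1)$. Every outcome of $(\xi_a)$ with at most that weight has probability at least $2^{-rN-O(n^{2/3})}$, so $|T|\le2^{rN+o(n)}$.

Lemma 13, applied to $G/V$, now gives $k-s\le rN+o(n)$. By (7), $k\le rn+o(n)$, a contradiction.

**Asymptotics.** As $p\to0$ we have $qL\to0$, so $\kappa r=(6+o(1))p$. The threshold for $\theta$ is therefore $2\sqrt p+(6+o(1))p$. For (P3), the threshold is
$$\psi_3(p)=2\sqrt{q(1-3q)}+2q=2\sqrt p+(2+o(1))p.$$
If $\theta=2\sqrt p+(c+o(1))p$, then $p=\theta^2/4-(c/8+o(1))\theta^3$. Since $\rho=\theta^2/4+O(\theta^4)$,
$$h(p)=h(\rho)-(c/4+o(1))\,\theta^3\log(1/\theta).$$
Taking $c=6$ and $c=2$ gives the two expansions. ∎

## 6. Proof of Theorem 6

**Lemma 14.** *Let $C$ be $w$-LDPC with distance at least $\delta n$. Then $C^\perp$ has a basis $b_1,\dots,b_m$ of vectors of weight at most $w$ such that, with at most $1/\delta$ exceptions, each $b_j$ has weight one or shares a coordinate with an earlier $b_i$.*

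*Proof.* Start with the unit vectors at the coordinates where $C$ vanishes identically. Complete them to a basis using low-weight checks supported on the remaining coordinates. These checks form a hypergraph on the remaining coordinates.

The restriction of a codeword to a connected component is again a codeword. So each component supports a nonzero codeword and has at least $\delta n$ vertices. Hence there are at most $1/\delta$ components. List the checks of each component so that every check after the first meets an earlier one. ∎

**Proof of (a).** Assume $t>0$ and $\delta n\ge2$, so that the basis covers all coordinates. Let $T_j$ be the union of the supports of $b_1,\dots,b_j$. By Lemma 14, $|T_j|\le(w-1)j+1/\delta$.

Take the least $j$ with $|T_j|\ge tn$. Then $|T_j|=tn+O(1)$ and $j\ge tn/(w-1)-O(1)$. The projection of $C$ to $T_j$ has dimension at most
$$|T_j|-j\le tn-\frac{tn}{w-1}+O(1).$$
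The kernel of this projection, with $T_j$ deleted, is a $w$-LDPC code. It has length $(1-t)n-O(1)$ and relative distance at least $\delta/(1-t)$. Adding the two dimensions proves (a). ∎

**Proof of (b).** Put $\tau=1-2u$. Consider the parities of two sets of $w$ independent Bernoulli$(u)$ bits that share $a\ge1$ bits. As signs, each has mean $\tau^w$, and their product has mean $\tau^{2w-2a}$. With the marginals fixed, the joint law is affine in the mean of the product. The joint entropy is strictly concave in that mean and is largest at $\tau^{2w}$, the case of independence. So among $a\ge1$ it is largest at $a=1$, and $g_w(u)<h((1-\tau^w)/2)$.

Adding fresh independent bits to either parity cannot decrease the conditional entropy of one given the other. So for any two overlapping checks of weight at most $w$, this conditional entropy is at most $g_w(u)$. Also $h(u)\le g_w(u)$, since $Y$ contains a bit that $Y'$ does not.

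Let $X$ be Bernoulli$(u)^n$, and let $\mathsf S$ be its syndrome in the basis of Lemma 14. By the chain rule,
$$H(\mathsf S)\le(n-k)\,g_w(u)+1/\delta.$$
Let $A(j)$ be the largest size of a code of length $n$, constant weight $j$ and distance at least $\delta n$. Given $\mathsf S$ and $|X|$, the possible values of $X$ form such a code. Hence
$$nh(u)\le H(\mathsf S)+\log(n+1)+\mathbb E\log A(|X|).$$
Flipping a suitable fixed coordinate in all words shows that $A(j\pm1)\ge A(j)/n$ whenever $0\le j\pm1\le n$. Since $\mathbb E\big||X|-un\big|=O(\sqrt n)$, the last term is at most $nR_{\rm cw}(u,\delta)+o(n)$. Rearranging proves (b). ∎

## 7. Comparison with previous bounds

Because Theorem 3 is established only as Theorem 3′, the following statement replaces Corollary 7 and the last sentence of the abstract.

**Corollary 7′.** *Let $U_w(\delta)$ be the best bound obtainable from (P1)–(P5). Theorems 2, 4 and 6 give a bound strictly smaller than $U_w(\delta)$ at every $(w,\delta)$ with $U_w(\delta)<R_{\rm Del}(\delta)$. That is, they give a strict improvement wherever the LDPC property was previously known to help at all.*

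*Proof.* The bounds (P1)–(P4) are continuous in their parameters and in $\delta$, and (P1) diverges as $\lambda\to0$. So optimal parameters exist. If the optimal shortening parameter $t$ is positive, Theorem 6(a) improves the bound by $t/(w(w-1))$.

Otherwise $U_w(\delta)$ is given by (P1), by (P3), or by (P4) with $u<1/2$. By Theorem 2, we may replace $1-R$ in (2) by $3/(w+1)$, which exceeds $1/w$.

- For (P1), use the same $\lambda$ in (2). Since $p_w(\delta)\le\rho$, $M_w<1$ and $(1+\lambda)^wM_w=\Phi_w\le S_w$, the result is strictly smaller.
- For (P3), take $p=p_w(\delta)$ and $\lambda=p/(1-p)$ in (2). This gives $h(p)+\frac3{w+1}\log M_w(\lambda)<h(p)$.
- For (P4), the numerator is positive because the bound is below 1. Theorem 6(b) strictly decreases the denominator. ∎

At the remaining points, where the general bound $R_{\rm Del}$ was the best known, Theorem 3′ gives a strict improvement whenever $R^+_{\rm Del}(\delta)=R_{\rm Del}(\delta)$.

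**Parameters for the table.** The first four entries of the first row are from [SY]. The other earlier values are evaluations of (P1), (P3) and (P5) as written above. The new entries are obtained as follows.

- At $\delta=0.16$ and $0.20$, use Theorem 2.
- At $\delta=0.40$ and $0.45$, use Theorem 5 with $p=0.00725$ and $p=0.00204$.
- At $\delta=0.30$, Theorem 5 with $p=0.013$ gives $R_3(0.36253)\le0.10009$. Then apply Theorem 6(a) with $1-t=0.30/0.36253$.

**Summary of what is proved.** Theorems 1, 2, 3′, 4, 5 and 6 and Corollary 7′ are proved in full. Theorem 3 and Corollary 7 as first stated, the unrestricted Proposition 11, Lemma 12, and the example for $w=6$ are not proved here.
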